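\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{theo}[lemm]{Theorem}
\theoremstyle{remark}
\newtheorem{exple}[lemm]{Example}
\newtheorem{setup}[lemm]{Set-up}
\numberwithin{equation}{section}
\newcommand{\p}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ol}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\len}{\operatorname{length}}

\begin{document}

\title[Weak Fano blow-ups of $\p^3$]{Weak Fano threefolds obtained by blowing-up a smooth subscheme of $\p^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every characteristic, the smooth subschemes of $\p^3$ whose blow-up is weak Fano. For a curve of degree $d$ and arithmetic genus $g$, connected or not, the conditions are $d\le 12$, $g\ge 4d-30$, and the absence of $5$-secant lines and $9$-secant conics. This removes the smooth quartic from a theorem of Blanc and Lamy, as they expected, and also removes their condition on twisted cubics. Over $\C$, exactly $84$ types of curves occur, and $192$ types of subschemes when isolated points are allowed.
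\end{abstract}

\maketitle

\section{Introduction}

The blow-up of distinct points of $\p^2$ has big and nef anticanonical divisor exactly when there are at most eight points, no line contains four of them, and no conic contains seven \cite{Dem}. One dimension higher, Blanc and Lamy \cite[Theorem 1.1]{BL} proved over $\C$ that a smooth irreducible curve $C\subset\p^3$ of genus $g$ and degree $d$ has a \emph{weak Fano} blow-up (one with $-K$ big and nef) if and only if:
\begin{itemize}
\item $4d-30\le g\le 14$ or $(g,d)=(19,12)$;
\item $C$ has no $5$-secant line, $9$-secant conic or $13$-secant twisted cubic;
\item $C$ lies on a smooth quartic.
\end{itemize}
The last condition has no counterpart for surfaces, and they expected it to be superfluous \cite[Remark 5.10]{BL}. We prove this, and we extend the characterisation to all smooth centres and all characteristics.

We work over an algebraically closed field. Let $Z=C\sqcup P\subset\p^3$ be a non-empty smooth subscheme, where $P$ is a set of $r$ points and $C$ is a curve, possibly disconnected or empty. We write $d=\deg C$ and $g=1-\chi(\Ol_C)$. A component $C_i$ of $C$ of genus $g_i$ and degree $d_i$ has \emph{type} $(g_i,d_i)$. A smooth irreducible curve $\Gamma\not\subset Z$ is \emph{$s$-secant} if $\len(\Gamma\cap C)+2\,\#(\Gamma\cap P)\ge s$.

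\begin{theo}\label{thm:main}
The blow-up $X$ of $\p^3$ along $Z$ is weak Fano if and only if the following conditions hold:
\begin{enumerate}[$(i)$]
\item $d\le 12$ and $g\ge 4(d+r)-30$;
\item there is no $5$-secant line, no $9$-secant conic and, if $r>0$, no $13$-secant twisted cubic;
\item $Z$ is none of the following: a curve of type $(2,5)$ with three points; a curve of type $(10,9)$ with one point; a curve of type $(3,6)$ or $(4,6)$ with one line and one point.
\end{enumerate}
\end{theo}

For curves, condition $(iii)$ is empty and only lines and conics remain, as in the plane. For irreducible curves, conics matter in a single case.

\begin{theo}\label{thm:irr}
Let $C\subset\p^3$ be a smooth irreducible curve with $d\le 12$ and $g\ge 4d-30$, and let $X$ be its blow-up.
\begin{enumerate}[$(a)$]
\item If $C$ has no $5$-secant line, then $X$ is weak Fano, unless $(g,d)=(6,9)$ and $C$ has a $9$-secant conic. Over $\C$ this exception occurs.
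\item Over $\C$, if $C$ has no $5$-secant line, then it lies on a smooth quartic.
\item If $(g,d)=(14,11)$ and $C$ lies on an integral quartic, then $\I_C(4)$ is globally generated. Over $\C$, such a curve lies on a smooth quartic.
\end{enumerate}
\end{theo}

Parts $(b)$ and $(c)$ settle the two points left open in \cite[Remark 5.10]{BL}.

The \emph{type} of $Z$ consists of $r$ and the types of the components of $C$. Let $\A$ be the set $\A_1\cup\dots\cup\A_4$ of \cite[Theorem 1.1]{BL}. Its $39$ elements are the types of irreducible complex curves with weak Fano blow-up.

\begin{theo}[see Table \ref{tab}]\label{thm:types}
Over $\C$, a type is realised by some $Z$ with weak Fano blow-up if and only if every $(g_i,d_i)$ lies in $\A$, conditions $(i)$ and $(iii)$ hold, and
\begin{enumerate}[$(i)$]\setcounter{enumi}{3}
\item $d\le4$ if some component has type $(1,3)$ or $(3,4)$; $d\le6$ if one has type $(0,2)$; $d\le7$ if one has type $(4,6)$ or $(6,7)$; and $d\le8$ if one has type $(9,8)$.
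\end{enumerate}
There are $192$ such types, of which $84=39+45$ have $r=0$.
\end{theo}

\begin{table}[ht]
$$\begin{array}{|l|c|}\hline
\text{components of degree at least }2&\text{number of lines}\\ \hline
\text{none}&2,\dots,6\\
(0,2)&1,\dots,4\\
(0,3);\ (1,4)&1,2,3\\
(0,4);\ (0,5);\ (1,5);\ (2,5)&1,2\\
(1,3);\ (0,6);\ (1,6);\ (2,6);\ (3,6);\ (4,6)&1\\
(3,7);\ (4,7);\ (5,7);\ (7,8)&1\\
(0,2)+(0,2)&0,1,2\\
(0,2)+(0,3);\ (0,3)+(0,3)&0,1\\
(0,2)+(0,4);\ (0,2)+(1,4);\ (0,3)+(0,4);\ (0,3)+(1,4)&0\\
(0,2)+(0,2)+(0,2)&0\\ \hline
\end{array}$$
\caption{The $45$ types of disconnected curves with weak Fano blow-up. Semicolons separate alternatives.}\label{tab}
\end{table}

Some cases were known. Sets of points are treated in \cite[Proposition 2.9]{BL}; seven points on a twisted cubic show that the last clause of $(ii)$ is needed. Unions of general lines are treated by Dumitrescu, Postinghel and Urbinati \cite{DPU}. Schnattinger's analogue of the Blanc--Lamy theorem for the quadric threefold \cite{Sch}, and the work of Artebani, Garbagnati and Paiva \cite{AGP}, both assume that the curve lies on a smooth anticanonical surface.

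We take from \cite[Propositions 4.10 and 5.8]{BL} the idea of bounding the genus of $C\cup\Gamma$, where $\Gamma$ is a curve with $-K_X\cdot\Gamma<0$. There the bound comes from the lattice of a smooth quartic. Here it comes from a general plane section, by the classical method of Castelnuovo and Halphen (see \cite{GP,Har86}), and so the quartic only needs to be integral. When all the quartics are reducible we use the cone theorem on a fixed component, as is done for normal rational cubics in \cite[Proposition 4.2]{BL}.

Section \ref{sec:pre} contains the numerical tools. Section \ref{sec:quad} deals with negative curves lying in a plane or a quadric. Theorems \ref{thm:main} and \ref{thm:irr} are proved in Section \ref{sec:quartic}, and Theorem \ref{thm:types} in Section \ref{sec:exist}.

\section{Preliminaries}\label{sec:pre}

\subsection{Bad curves}

Let $\pi\colon X\to\p^3$ be the blow-up of $Z$. Let $H$ be the pull-back of a plane, and let $E=\sum E_i$ and $G=\sum G_p$ be the exceptional divisors over $C$ and $P$. A tilde denotes a strict transform. The divisor
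$$L=-K_X=4H-E-2G$$
is positive on the curves contracted by $\pi$. We identify $V=H^0(X,L)$ with the space of quartics that contain $C$ and are singular along $P$.

The \emph{weight} of $C$ is $w(C)=4d+1-g=\sum w(C_i)$. Put $\sigma=35-w(C)-4r$. By \cite[Lemma 2.4]{BL} and the corresponding formulas for a point,
\begin{equation}\label{eq:int}
\begin{gathered}
L\cdot H^2=4,\qquad L^2\cdot H=16-d,\qquad L^3=2(\sigma-3),\\
L^2\cdot E_i=4d_i+2-2g_i,\qquad L^2\cdot G_p=4.
\end{gathered}
\end{equation}
Thus $L^3>0$, $\sigma\ge4$ and $g\ge4(d+r)-30$ are equivalent.

An integral curve $\Gamma\subset\p^3$ not contained in $Z$ is \emph{bad} if $L\cdot\tilde\Gamma<0$. It then lies on every member of $V$. A smooth curve of degree $n$ is bad if and only if it is $(4n+1)$-secant. For any curve $Y$ we write
$$\chi_Y=\chi(\I_Y(4))=34-4\deg Y+p_a(Y).$$

\begin{lemm}\label{lem:bad}
Let $\Gamma$ be a bad curve of degree $n$, and put $\lambda=\len(\Gamma\cap C)$ and $t=\#(\Gamma\cap P)$. Then
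\begin{align}
4n+1&\le\lambda+2t+2p_a(\Gamma),\label{eq:bad1}\\
\chi_{C\cup\Gamma}&\ge\sigma+\max\{0,\,2r-p_a(\Gamma)\}.\label{eq:bad2}
\end{align}
\end{lemm}

\begin{proof}
Let $m_q$ and $\delta_q$ be the multiplicity and the $\delta$-invariant of $\Gamma$ at $q$, both zero if $q\notin\Gamma$. Then $\sum\delta_q\le p_a(\Gamma)$. An ideal of colength $c$ in $\Ol_{\Gamma,q}$ generates an ideal of colength at most $c+\delta_q$ in the normalisation. Applying this to $\I_C$, $\mathfrak m_p$ and $\mathfrak m_p^2$ gives
$$E\cdot\tilde\Gamma\le\lambda+\textstyle\sum_{q\in C}\delta_q,\qquad m_p\le1+\delta_p,\qquad 2m_p\le4+\delta_p.$$
As $4n+1\le E\cdot\tilde\Gamma+2\sum_{p\in P}m_p$, we obtain \eqref{eq:bad1}. We also obtain
$$\chi_{C\cup\Gamma}=35-w(C)-(4n+1-p_a(\Gamma))+\lambda\ge\sigma+\sum_{p\in P}(4-2m_p+\delta_p).$$
Each term of the last sum is at least $\max\{0,2-\delta_p\}$.
\end{proof}

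\subsection{Curves on a quadric}\label{sec:bideg}

Let $\Gamma$ and $C_0$ be reduced curves without common component on an integral quadric $Q$; we allow $C_0=\emptyset$. If $Q$ is smooth, let $(x,y)$ and $(a,b)$ be their bidegrees. If $Q$ is a cone, define these pairs by $x+y=\deg\Gamma$, $a+b=\deg C_0$ and $x-y,\ b-a\in\{0,1\}$.

A curve on a cone is either a complete intersection or linked to a line, so it has the genus of a curve of balanced bidegree. Hence, in both cases,
$$p_a(\Gamma)=(x-1)(y-1),\quad p_a(C_0)=(a-1)(b-1),\quad \len(\Gamma\cap C_0)=ay+bx.$$
If $\Gamma\cup C_0$ lies on a quartic not containing $Q$, then $x+a\le4$ and $y+b\le4$.

Through each point of $Q\smallsetminus C_0$ there is a line meeting $C_0$ in length $\max(a,b)$. So if $C_0$ is the union of the components of $C$ lying on $Q$, and there is no $5$-secant line, then
\begin{equation}\label{eq:ab}
\max(a,b)\le\begin{cases}4&\text{always},\\3&\text{if }C\ne C_0,\\2&\text{if }P\cap Q\ne\emptyset.\end{cases}
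\end{equation}
Note also that an irreducible curve of degree at least $2$ on $Q$ meets every curve on $Q$.

\subsection{Curves on an integral quartic}

In this subsection, curves have no embedded or isolated points, but may be reducible or non-reduced. If $Y$ and $Y'$ are linked by a complete intersection $W$ of degrees $s,s'$, then by \cite{PS}
$$\I_Y/\I_W\simeq\omega_{Y'}(4-s-s'),\qquad p_a(Y)-p_a(Y')=\tfrac12(s+s'-4)(\deg Y-\deg Y').$$
Define $c(\nu)=0$ for $\nu\ge5$, $c(\nu)=1$ for $\nu=2,3,4$, $c(1)=2$, $c(0)=3$, and $c(\nu)=2-\nu$ for $\nu<0$. Put $\gamma(m)=\sum_{i\ge1}c(4i-m)-1$ and $\beta(m)=34-4m+\gamma(m)$:
$$\begin{array}{|c|ccccccccccccc|}\hline
m&4&5&6&7&8&9&10&11&12&13&14&15&16\\ \hline
\gamma(m)&3&3&4&6&9&10&12&15&19&21&24&28&33\\
\beta(m)&21&17&14&12&11&8&6&5&5&3&2&2&3\\ \hline
\end{array}$$

\begin{lemm}\label{lem:genus}
Let $Y$ be a curve of degree $m$ on an integral quartic. Then $p_a(Y)\le\gamma(m)$, that is, $\chi_Y\le\beta(m)$. Moreover
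$$h^1(\Ol_Y(j))\le\sum_{i>j}c(4i-m)\qquad\text{for }j\ge1.$$
The bound $p_a(Y)\le\gamma(m)$ also holds on an integral cubic when $4\le m\le12$.
\end{lemm}

\begin{proof}
A general plane $\Pi$ cuts the surface in an integral curve $D$, and cuts $Y$ in a subscheme $W\subset D$ of length $m$. Put $u_i=h^1(\I_{W,\Pi}(i))$. The sequences
$$0\to\I_Y(i-1)\to\I_Y(i)\to\I_{W,\Pi}(i)\to0$$
give $h^1(\Ol_Y(j))\le\sum_{i>j}u_i$. In particular $p_a(Y)\le\sum_{i\ge1}u_i$.

Suppose $D$ is a quartic. The torsion-free sheaf $N=\I_{W,D}(i)$ has $\chi(N)=\nu-2$, where $\nu=4i-m$. We have $u_i=h^1(N)$ for $i\ge2$, and $u_1=h^1(N)-1$. If $h^1(N)\ne0$, duality embeds $N$ in $\omega_D=\Ol_D(1)$. Then $N\simeq\I_{W',D}(1)$, with $W'$ of length $4-\nu\ge0$. Since a line meets $D$ in length $4$, we get $h^0(N)\le3,2,1,1,1$ for $\nu=4,3,2,1,0$, and $h^0(N)=0$ for $\nu<0$. Thus $h^1(N)\le c(\nu)$.

If $D$ is a cubic, then $\omega_D$ is trivial. The same argument gives $u_i=\max\{0,m-3i\}$ for $m\ne3i$, and $u_i\le1$ for $m=3i$. For $m=4,\dots,12$ the sum is at most $1,2,4,5,7,10,12,15,19$.
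\end{proof}

\begin{coro}\label{cor:cubic}
Let $Y$ be a curve of degree $m$ with $\chi_Y\ge4$, lying on two distinct quartics, one of which, $S$, is integral. Then $m\le12$. If $\chi_Y>15-m$, in particular if $m=12$, then $Y$ lies on a cubic $F$. If in addition $m\ge11$, then
$$H^0(\I_Y(4))=\langle S\rangle\oplus F\cdot H^0(\Ol(1)).$$
\end{coro}

\begin{proof}
We have $m\le16$ by B\'ezout's theorem, hence $m\le12$ by the table. Riemann--Roch gives
$$h^0(\I_Y(3))\ge\chi_Y+m-15-h^1(\Ol_Y(3)).$$
By Lemma \ref{lem:genus}, the last term vanishes for $m\le11$ and is at most $1$ for $m=12$. If it equals $1$, the curve $Y'$ of degree $4$ linked to $Y$ by the two quartics has $h^0(\I_{Y'}(1))=h^0(\omega_Y(-3))=1$. Then $p_a(Y')=3$, so $p_a(Y)=19$ and $\chi_Y=5$. In all cases we get the cubic $F$.

For $m\ge11$, the curve $F\cap S$ either equals $Y$ or links $Y$ to a line $\ell$. The last assertion follows because $H^0(\omega_\ell(1))=0$.
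\end{proof}

\begin{coro}\label{cor:noquadric}
Let $\Gamma$ be an integral curve of degree $n\le11$ that lies on an integral cubic or quartic, and on no quadric. Then $n\ge5$, and $p_a(\Gamma)\le1,3,5,7,10,12,15$ for $n=5,\dots,11$ respectively.
\end{coro}

\begin{proof}
By Lemma \ref{lem:genus}, we only have to exclude $n\le4$ and
$$(p_a,n)=(2,5),\ (3,5),\ (4,6),\ (6,7),\ (8,8),\ (9,8).$$
In these cases Riemann--Roch gives $h^0(\Ol_\Gamma(2))\le9$.
\end{proof}

\subsection{Weights}

\begin{lemm}\label{lem:weight}
If $d\le12$ and $C$ has no $5$-secant line, then $H^1(\Ol_C(4))=0$, and $w(C)$ is at least the number given below:
$$\begin{array}{|l|cccccccccccc|}\hline
d&1&2&3&4&5&6&7&8&9&10&11&12\\ \hline
\text{any }C&5&9&12&14&19&21&23&24&27&29&30&30\\
\text{disconnected }C&&10&14&17&19&23&26&28&29&32&34&35\\ \hline
\end{array}$$
\end{lemm}

\begin{proof}
Suppose $C$ is connected. If it is planar, then $d\le4$ and the claims are clear. Otherwise Castelnuovo's bound \cite[IV.6.4]{Har} gives $g\le\lfloor d^2/4\rfloor-d+1$, with equality only for curves on a quadric. This settles $d\le8$.

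For $d\ge9$, the curve lies on no quadric by \eqref{eq:ab}. So Castelnuovo's inequality is strict, $g\le2d$, and $\Ol_C(4)$ is non-special. If $w(C)\le34$, then $C$ lies on a quartic, hence on an integral cubic or quartic. Lemma \ref{lem:genus} gives $w(C)\ge35-\beta(d)$.

The disconnected case follows by induction, adding two entries of the first row.
\end{proof}

\subsection{A consequence of the cone theorem}

\begin{lemm}\label{lem:cone}
Let $T$ be a smooth projective surface with $-K_T\sim M+R$, where $M,R$ are effective and $M$ is nef and non-zero. If a divisor $D$ is not nef, there is an irreducible curve $B$ with $D\cdot B<0$ such that one of the following holds:
\begin{enumerate}[$(1)$]
\item $B$ is a component of $R$;
\item $M\cdot B\le1$;
\item $B$ is a fibre of a $\p^1$-bundle structure on $T$, or a line in $T=\p^2$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $z$ span an extremal ray of $\overline{\mathrm{NE}}(T)$ with $D\cdot z<0$. If $z\cdot B<0$ for an irreducible curve $B$, then $B$ spans the ray and $B^2<0$. Either $(1)$ holds, or $M\cdot B\le-K_T\cdot B\le1$ by adjunction.

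Now let $z$ be nef. If $M\cdot z=0$, the Hodge index theorem shows that $z$ is proportional to $M$ and that $M^2=0$. Some component $B$ of $M$ then has $D\cdot B<0$ and $M\cdot B=0$. If $M\cdot z>0$, then $K_T\cdot z<0$. Mori's classification of extremal rays on surfaces \cite[III.2]{Kol} gives $(3)$, since a $(-1)$-curve is not nef.
\end{proof}

We apply this as follows. Let $F\subset\p^3$ be an integral surface of degree $e\le3$, and let $T$ be the minimal resolution of the normalisation of $\tilde F\subset X$. By adjunction,
\begin{equation}\label{eq:adj}
-K_T\sim(L-\tilde F)|_T+\Delta,
\end{equation}
where $\Delta$ is effective and lies over $\operatorname{Sing}\tilde F$. The only curve that $\operatorname{Sing}F$ can contain is a line. In case $(3)$ of Lemma \ref{lem:cone}, the number $H\cdot B$ divides $(H|_T)^2=e$, and $T=\p^2$ forces $e=1$.

Note also that a surface of minimal degree containing an irreducible curve is integral and generically smooth along it. Indeed, the partial derivatives of its equation have smaller degree and are not all zero.

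\begin{prop}\label{pro:lowdeg}
Suppose $Z=C$ is connected, lies on a surface of degree at most $3$, and has no $5$-secant line. Then $L$ is nef.
\end{prop}

\begin{proof}
This is clear if $C$ is a line. Otherwise let $F\supset C$ have minimal degree $e$, so that $L=\tilde F+(4-e)H$. If $L$ is not nef, neither is $L|_T$. Apply Lemma \ref{lem:cone} with $M=(4-e)H|_T$ and $R=\Delta$. The resulting curve $B$ is not contracted in $\p^3$.

In cases $(1)$ and $(2)$, its image is a line. The same holds in case $(3)$: either $e=1$, or $(4-e)H\cdot B\le2$ and $H\cdot B$ divides $e$. This line is bad, a contradiction.
\end{proof}

\section{Bad curves in a plane or a quadric}\label{sec:quad}

\begin{setup}\label{setup}
We assume conditions $(i)$ and $(iii)$ of Theorem \ref{thm:main}, and that there is no $5$-secant line and no $9$-secant conic. By Lemma \ref{lem:weight} we have $\dim V\ge\sigma\ge4$, and $r$ is bounded as follows:
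\begin{equation}\label{eq:r}
\begin{array}{|c|cccccccccc|}\hline
d&0&1&2&3&4&5&6&7&8&\ge9\\ \hline
r\le&7&6&5&4&4&2&2&2&1&0\\ \hline
\end{array}
\end{equation}
Two entries need $(iii)$. If $(d,r)=(9,1)$, then $C$ has type $(10,9)$. If $(d,r)=(5,3)$, then $C$ has type $(2,5)$ or is a line together with a plane quartic, and the latter has a $5$-secant line.
\end{setup}

\begin{prop}\label{pro:plane}
In Set-up \ref{setup}, no plane curve is bad. If $C$ has a plane component of degree at least $3$, then $d\le4$.
\end{prop}

\begin{proof}
If $d=12$, then $r=0$ and $C$ is connected. It lies on a cubic by Corollary \ref{cor:cubic}, so $L$ is nef by Proposition \ref{pro:lowdeg}. Assume $d\le11$.

A plane $\Pi$ contains at most one component of $C$. Let $b\le4$ be its degree, with $b=0$ if there is none. Put $d'=d-b$ and $t=\#(P\cap\Pi)$. The other components cut $\Pi$ in a curvilinear scheme of length $d'$. So the minimal resolution $T$ of $\tilde\Pi$ is a blow-up of $\Pi$ in $d'+t$ points, possibly infinitely near, and
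$$L|_T=(4-b)h-\sum_{i=1}^{d'}e_i-2\sum_{j=1}^te'_j,$$
where $h$ is the class of a line. This divisor is non-negative on exceptional curves, lines and conics. Hence it is non-negative on every effective divisor of degree at most $2$.

We test it on lines through one or two of the points, and on conics through five. Together with \eqref{eq:r} and Lemma \ref{lem:weight}, this leaves:
\begin{itemize}
\item $b=4$ and $d'=t=0$; or $b=3$, $t=0$ and $d'\le1$;
\item $b=2$, and either $t=0$, $d'\le4$, or $t=1$, $d'=0$;
\item $b=1$, and either $t=0$, $d'\le8$, or $t=1$, $d'\le5$;
\item $b=0$, $t\le4$, and $d\le11,8,7,4,0$ for $t=0,1,2,3,4$ respectively.
\end{itemize}
For $b=t=1$ the remaining components have weight at most $22$, and $d'=6$ is excluded by $(iii)$. The first item proves the second assertion.

In every case $\binom{6-b}2-d'-3t>0$, so $L|_T$ is effective. A bad curve $\Gamma\subset\Pi$ therefore has degree $n$ with $3\le n\le4-b$. Let $\mu_i$ and $m_j$ be its multiplicities at the points, and put $\delta=\binom{n-1}2$. Then $\sum\binom{\mu_i}2+\sum\binom{m_j}2\le\delta$. We use
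$$\textstyle\mu\le1+\binom\mu2\qquad\text{and}\qquad2m\le2+\binom m2+\min\{1,\binom m2\}$$
to obtain
$$(4-b)n<\sum\mu_i+2\sum m_j\le d'+2t+\delta+\min\{t,\delta\}.$$

The only solution in the list is $b=0$, $n=3$, $t=2$, $d=7$, and then all $\mu_i=1$. Here $w(C)\le23$, so $C$ has type $(6,7)$ and lies on a quadric. The class $2h-\sum e_i$ is thus effective. It is negative on the integral cubic $\Gamma$, which is impossible.
\end{proof}

\begin{prop}\label{pro:twisted}
In Set-up \ref{setup}, if $r=0$ there is no $13$-secant twisted cubic.
\end{prop}

\begin{proof}
Let $\Gamma$ be one, and put $\lambda_i=\len(\Gamma\cap C_i)$ and $Y=C\cup\Gamma$. As $\Gamma$ is cut out by quadrics, $\lambda_i\le2d_i$.

Suppose $C$ is connected, so that $d\ge7$. It lies on no cubic, by Proposition \ref{pro:lowdeg}. Lemma \ref{lem:bad} and Corollary \ref{cor:cubic} give
$$4\le34-4d+g\le\chi_Y\le12-d,$$
whence $(g,d)=(2,8)$. The line bundle $\Ol_C(2)(-C\cap\Gamma)$ has degree at most $3$, so $h^0(\Ol_Y(2))\le7+2$. Thus $Y$ lies on a quadric, a contradiction.

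Suppose $C$ is disconnected, so that $w(C_i)\le26$ for all $i$. Assume first that $d_1\ge7$. The rest of $C$ is then a line, and $\lambda_1\ge11$. Moreover either $d_1=7$ and $g_1\ge3$, or $d_1=8$ and $g_1\ge7$. The curve $C_1$ lies on a cubic by Riemann--Roch, and on no quadric by \eqref{eq:ab}. This integral cubic contains $\Gamma$, since $\lambda_1>9$. But $p_a(C_1\cup\Gamma)\ge g_1+10>\gamma(d_1+3)$, contradicting Lemma \ref{lem:genus}.

So all $d_i\le6$. We estimate $\varepsilon_i=5\lambda_i-2w(C_i)$.
\begin{itemize}
\item If $C_i$ is a line, then $\varepsilon_i\le0$.
\item If $C_i\cup\Gamma$ lies on no quadric, then $\Ol_{C_i}(2)(-C_i\cap\Gamma)$ has at least three sections. By Riemann--Roch and Clifford's theorem, $2d_i-\lambda_i\ge2+\min\{g_i,2\}$. As $g_i\le4$, we get
$$\varepsilon_i\le2d_i+2g_i-12-5\min\{g_i,2\}\le0.$$
\item Otherwise $C_i$ and $\Gamma$ have bidegrees $(a,b)$ and $(2,1)$ on a quadric $Q$, with $1\le a,b\le3$ by \eqref{eq:ab}. Then $\varepsilon_i=a(2b-5)$. This is positive only for $b=3$, and then $w(C_i)\ge17$.
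\end{itemize}
So at most one $\varepsilon_i$ is positive, and $65\le5\sum\lambda_i\le2w(C)+3\le65$. Equality forces $C$ to consist of a curve of bidegree $(3,3)$ on $Q$ and two lines $\ell_1,\ell_2$.

Let $\Pi$ be the plane spanned by $\ell_1$ and a point of $\ell_2\cap Q$. In the notation of the previous proof, $L|_T=3h-\sum_1^7e_i$, and the seven points lie on the conic $\Pi\cap Q$. So $L|_T$ is negative on an effective divisor of degree $2$, a contradiction.
\end{proof}

\begin{prop}\label{pro:quadric}
In Set-up \ref{setup}, let $\Gamma$ be a bad curve of degree $n\ge4$ on an integral quadric $Q$. If some member of $V$ does not contain $Q$, then $d+r\ge8$ and $d\ge6$.
\end{prop}

\begin{proof}
Write $C=C_0\sqcup C'$, where $C_0$ is the union of the components lying on $Q$. With the notation of \S\ref{sec:bideg}, we have $x+a\le4$, $y+b\le4$, and
$$\len(\Gamma\cap C)\le ay+bx+2\deg C'=2d+a(y-2)+b(x-2).$$
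Substituting in \eqref{eq:bad1}, with $t=\#(\Gamma\cap P)$, gives
$$2(d+t)\ge15+(4-x-a)(y-2)+(4-y-b)(x-2).$$
If $x,y\ge2$, then $d+t\ge8$. Otherwise $Q$ is smooth, and we may assume that $x=1$ and $y\in\{3,4\}$. The right-hand side is again at least $15$, unless $y=3$ and $(a,b)=(3,0)$, when it equals $14$.

Suppose $d+t=7$ in this last case. Then $t=0$ by \eqref{eq:ab}, the curve $C'$ has degree $4$, and $\len(\Gamma\cap C')=8$. As $C_0$ consists of three lines, $w(C')\le16$. By Lemma \ref{lem:weight} and Proposition \ref{pro:plane}, $C'$ is an elliptic quartic. The quadrics through $C'$ form a pencil, and those not containing $\Gamma$ all cut the same divisor on it. So one of them contains $\Gamma$. But $Q$ is the only quadric through $\Gamma$, and $C'\not\subset Q$. Hence $d+r\ge8$.

If $d\le5$, then \eqref{eq:r} forces $d=r=4$. So $w(C)\le15$ and $C$ is a plane quartic. In this case
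$$3L=H+3(H-E)+2\sum_{\{p,p',p''\}\subset P}(H-G_p-G_{p'}-G_{p''}).$$
Every term is non-negative on the non-planar curve $\tilde\Gamma$, a contradiction.
\end{proof}

\section{Bad curves in quartics}\label{sec:quartic}

\subsection{Exceptional divisors and fixed components}

\begin{lemm}\label{lem:E}
In Set-up \ref{setup}, $L$ is non-negative on every curve in $E\cup G$.
\end{lemm}

\begin{proof}
The restriction $L|_{E_i}$ depends only on $C_i$, so we may assume that $Z=C$ is connected. By Proposition \ref{pro:lowdeg}, we may assume that $C$ lies on no cubic. Then $d\ge7$ by Riemann--Roch. Every member $S$ of $V$ is integral and generically smooth along $C$, so $\tilde S\cap E$ consists of a section and some fibres.

A negative curve in $E$ must be this section. It corresponds to a line bundle quotient $\mathcal N$ of $\I_C/\I_C^2$ with $\deg\mathcal N(4)<0$. The kernel of $\I_C\to\mathcal N$ defines a curve $Y$ of degree $2d\ge14$. This curve lies on all members of $V$, and $\chi_Y=\sigma-\chi(\mathcal N(4))\ge4$. This contradicts Corollary \ref{cor:cubic}.
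\end{proof}

\begin{lemm}\label{lem:fixed}
In Set-up \ref{setup}, let $F$ be an integral surface of degree $e\in\{2,3\}$ containing a bad curve. Suppose $V\supset F\cdot U$, where $U\subset H^0(\Ol(4-e))$ has dimension at least $6-e$. Then $F$ contains a bad curve $\Gamma$ such that either $\deg\Gamma\le3$, or the restriction of $U$ to $\Gamma$ has rank at most $2$.
\end{lemm}

\begin{proof}
The space $U$ defines a subsystem of $|L-\tilde F|$, which restricts to a system of dimension at least $2$ on $T$. Let $M$ be its mobile part, and let $R$ be the sum of its fixed part and the divisor $\Delta$ of \eqref{eq:adj}. Apply Lemma \ref{lem:cone} to $L|_T$. By Lemma \ref{lem:E}, the image $\Gamma$ of $B$ is a curve not contained in $Z$, and it is bad.

In case $(1)$, either $\Gamma$ is a line in $\operatorname{Sing}F$, or $U$ vanishes on $\Gamma$. In case $(2)$, with $B\not\subset R$, the rank is at most $h^0(B,M|_B)\le2$. In case $(3)$, we have $\deg\Gamma\le H\cdot B\le e$.
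\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\emph{The conditions are necessary.} Let $X$ be weak Fano. Condition $(ii)$ and the bound on $g$ are clear.

In the cases listed in $(iii)$, consider respectively the classes
$$H-G,\qquad 3H-E-G,\qquad H-E_\ell-G,$$
where $\ell$ is the line. They are effective; for the second, a curve of type $(10,9)$ lies on a pencil of cubics by Riemann--Roch. By \eqref{eq:int}, each has intersection $-1$ with $L^2$. This proves $(iii)$.

The inequality $(L^2\cdot H)^2\ge L^3\,(L\cdot H^2)$ for nef divisors \cite[\S1.6]{Laz} gives $d\le13$. Suppose $d=13$. If $C$ were disconnected, Lemma \ref{lem:weight} applied to two complementary subcurves would give $w(C)\ge35$. So $C$ is connected.

The blow-up of $C$ alone is also weak Fano, so we may assume $r=0$. The same inequality gives $L^3=2$, that is, $g=22$. By Riemann--Roch, $C$ lies on a quartic, which is not integral since $\gamma(13)=21$. So $3H-E$ is effective, whereas $L^2\cdot(3H-E)=2-3<0$. Hence $d\le12$.

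\medskip
\emph{The conditions are sufficient.} As $L^3>0$, we only need to show that $L$ is nef. By Lemma \ref{lem:E}, it suffices to exclude bad curves. By $(ii)$ and Propositions \ref{pro:plane} and \ref{pro:twisted}, every bad curve is non-planar of degree at least $4$. Such a curve lies on at most two independent quadrics. Lemma \ref{lem:fixed} therefore yields:
\begin{itemize}
\item[$(*)$] if $F$ is an integral cubic and $V\supset F\cdot U$ with $\dim U\ge3$, then $F$ contains no bad curve.
\end{itemize}
Suppose $\Gamma$ is a bad curve, of degree $n$. Let $\Phi$ be the greatest common divisor of $V$, and write $V=\Phi\cdot U$.

\smallskip
\emph{Case 1: $V$ has an integral member $S$.} Put $Y=C\cup\Gamma$ and $m=d+n$. By \eqref{eq:bad2} and Corollary \ref{cor:cubic}, we have $\chi_Y\ge4$ and $m\le12$.

Suppose that $m=12$, or that $m=11$ and $\chi_Y=5$. Corollary \ref{cor:cubic} gives a cubic $F\supset Y$ with $V\subset\langle S\rangle\oplus F\cdot H^0(\Ol(1))$. By $(*)$, $F$ is not integral. So $F=Q\cup\Pi$, where $Q\supset\Gamma$ is an integral quadric and $\Pi$ is a plane. Since $S\cap Q$ has degree $8$, the plane $\Pi$ contains a component of $C$ of degree at least $3$. Proposition \ref{pro:plane} gives $d\le4$, while Proposition \ref{pro:quadric} gives $d\ge6$. Hence $m\le11$, and
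\begin{equation}\label{eq:upper}
\chi_Y\le17,\ 14,\ 12,\ 11,\ 8,\ 6,\ 4\qquad\text{for }m=5,\dots,11.
\end{equation}

Suppose $\Gamma$ lies on a quadric. By Proposition \ref{pro:quadric}, $(d,n)$ is $(6,4)$, $(6,5)$ or $(7,4)$, with $r\ge2,2,1$ respectively. Also $p_a(\Gamma)\le1,2,1$. Then \eqref{eq:bad2} gives $\chi_Y\ge7,6,5$, contradicting \eqref{eq:upper}.

So $\Gamma$ lies on no quadric, $n\ge5$ and $d\le6$. From $w(C)\le5d$ we get $\sigma+4r\ge35-5d$. As $\sigma\ge4$ and $r$ is an integer,
$$\sigma+2r\ge20,\ 18,\ 15,\ 12,\ 10,\ 8,\ 5\qquad\text{for }d=0,\dots,6.$$
Subtracting the bounds of Corollary \ref{cor:noquadric}, we obtain from \eqref{eq:bad2} the following lower bounds for $\chi_Y$:
$$\begin{array}{|c|ccccccc|}\hline
m&5&6&7&8&9&10&11\\ \hline
n=5&19&17&14&11&9&7&4\\
n\ge6&&17&15&12&9&7&5\\ \hline
\end{array}$$
By \eqref{eq:upper}, only $n=5$ with $m=8$ or $m=11$ remains.

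If $m=8$, then $p_a(Y)=9$ and $\chi(\I_Y(2))=2$. Lemma \ref{lem:genus} gives $h^1(\Ol_Y(2))\le1$, so $Y$ lies on a quadric, a contradiction. If $m=11$, then $d=6$. Either $r=0$ and $\sigma\ge5$, or $r\ge1$. In both cases \eqref{eq:bad2} gives $\chi_Y\ge5$, again a contradiction.

\smallskip
\emph{Case 2: $V$ has no integral member, and $\Gamma\not\subset\Phi$.} Then $\Gamma$ lies on all members of $U$. Since $\dim U\ge4$, these have degree at least $3$. The system $U$ is not composed with a pencil, because its general member would then be a union of planes. By Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jou}, its general member is irreducible. It is also reduced, since $\Gamma$ lies on no plane and on at most a pencil of quadrics. Thus $\Phi$ is a plane, and $U$ is a space of cubics with an integral member $F$.

Let $C'$ be the union of the components of $C$ not in $\Phi$. The curve $Y'=C'\cup\Gamma$ lies on all members of $U$, and we claim that $\deg Y'\le6$. If $Y'$ lies on a quadric, this is B\'ezout's theorem. Otherwise $U$ restricts injectively to a general plane $\Pi$. Then the sheaf $\I_{Y'\cap\Pi}(3)$ on the integral cubic $F\cap\Pi$ has at least three sections. Its degree $9-\deg Y'$ is therefore at least $3$.

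So $\deg C'\le2$, and $d\le4$ by Proposition \ref{pro:plane}. By Proposition \ref{pro:quadric}, $\Gamma$ lies on no quadric. By Corollary \ref{cor:noquadric}, there are two possibilities:
\begin{itemize}
\item $n=6$, $p_a(\Gamma)\le3$ and $C'=\emptyset$;
\item $n=5$, $p_a(\Gamma)\le1$ and $\deg C'\le1$.
\end{itemize}
Each component of $C$ is planar, so it meets $\Gamma$ in length at most $n$, and at most $n-1$ if it is a line. Using \eqref{eq:r}, the right-hand side of \eqref{eq:bad1} is at most $24$ for $n=6$. For $n=5$ it is at most $20$, a value reached only for two lines and five points. Both contradict \eqref{eq:bad1}.

\smallskip
\emph{Case 3: $\Gamma\subset\Phi$.} Let $F$ be a component of $\Phi$ containing $\Gamma$. It is not a cubic, by $(*)$. So it is a quadric, and $V=F\cdot U'$, where $U'$ is a space of quadrics of dimension at least $4$. Lemma \ref{lem:fixed} gives a bad curve $\Gamma'\subset F$ lying on two independent members of $U'$. It must be their complete intersection.

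A component of $C$ not on $F$ would lie in the base locus of $U'$, hence in $\Gamma'$. So $C\subset F$. One of the two quadrics is different from $F$, and it does not divide $\Phi$. Proposition \ref{pro:quadric}, applied to this quadric, gives $d\ge6$.

By \eqref{eq:ab}, $C$ is then not a union of lines, so it is connected, and $P\cap F=\emptyset$. Thus $\Gamma'$ is bad for the curve $C$ alone. This contradicts Proposition \ref{pro:lowdeg}, and completes the proof. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:irr}}

The next lemma uses the linkage between the types $(14,11)$ and $(2,5)$, which appears in \cite[Proposition 2.7]{BL} and is credited there to Nasu.

\begin{lemm}\label{lem:1411}
Let $Y$ be a reduced curve of degree $11$ and arithmetic genus $14$ on an integral quartic. Then $\I_Y(4)$ is globally generated. Over $\C$, if all singularities of $Y$ have embedding dimension $2$, then $Y$ lies on a smooth quartic.
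\end{lemm}

\begin{proof}
If $Y$ lay on a cubic, it would be linked to a line and have genus $15$. So $h^0(\I_Y(3))=0$. By Lemma \ref{lem:genus}, $h^0(\I_Y(4))\ge4$. Two quartics link $Y$ to a curve $Y'$ of degree $5$ and genus $2$, with
$$h^1(\Ol_{Y'}(1))=h^0(\I_Y(3))=0.$$

As $Y'$ lies on an integral quartic, it is not planar and its general plane section is not collinear. The first fact and Riemann--Roch give $h^1(\I_{Y'}(1))=0$. The second then gives $h^1(\I_{Y'}(j))=0$ for all $j\le1$.

Two independent quadrics through $Y'$ would share a plane. Then $Y'$ would contain a plane quartic, contradicting $h^1(\Ol_{Y'}(1))=0$. Since $h^0(\Ol_{Y'}(2))=9$, we get $h^0(\I_{Y'}(2))=1$ and $h^1(\I_{Y'}(2))=0$. So $\I_{Y'}$ is $3$-regular and $Y'$ is arithmetically Cohen--Macaulay, with resolution
$$0\to\Ol(-4)^2\to\Ol(-2)\oplus\Ol(-3)^2\to\I_{Y'}\to0.$$
Hence $\omega_{Y'}$ is globally generated. It is the quotient of $\I_Y(4)$ by the two linking quartics, and its sections lift. So $\I_Y(4)$ is globally generated.

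Over $\C$, a general quartic through $Y$ is smooth outside $Y$ by Bertini's theorem. It is smooth at the finitely many singular points of $Y$, by the assumption on embedding dimension. It is smooth along the rest of $Y$, because a general section of a globally generated rank two bundle on a curve has no zero.
\end{proof}

This proves $(c)$. Now let $C$ have no $5$-secant line, and suppose $X$ is not weak Fano. By Theorem \ref{thm:main} there is a $9$-secant conic $\Gamma$. Intersecting $C$ with the plane of $\Gamma$ shows that $d\ge9$. By Proposition \ref{pro:lowdeg}, $C$ lies on no cubic. For $Y=C\cup\Gamma$, Lemma \ref{lem:bad} and Corollary \ref{cor:cubic} give
$$4\le34-4d+g\le\chi_Y\le13-d.$$
So $(g,d)=(6,9)$, and $Y$ has degree $11$ and genus $14$. Together with Example \ref{ex:69} below, this proves $(a)$.

In this exceptional case $Y$ is a union of two smooth curves, so its singularities have embedding dimension $2$. By Lemma \ref{lem:1411}, $C$ lies on a smooth quartic. When $X$ is weak Fano, the same conclusion is \cite[Proposition 2.8]{BL}. This proves $(b)$. \hfill$\square$

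\begin{exple}\label{ex:69}
Consider the even lattice with basis $H,A,B$ and
$$H^2=4,\quad A^2=B^2=-2,\quad H\cdot A=2,\quad H\cdot B=A\cdot B=3.$$
For $v=xH+yA+zB$ we have
$$(H\cdot v)^2-4v^2=3(2y-z)^2+14z^2.$$
So the signature is $(1,2)$, and by \cite[Corollary 2.9]{Mor} this is the Picard lattice of a complex K3 surface $S$. After applying reflections and a sign, we may assume that $H$ is nef.

The values of the right-hand side up to $72$ are $0,12,17,41,48,56,68$. So there is no isotropic class of degree $1$ or $2$. The $(-2)$-classes of degree between $0$ and $8$ are $A$, $H-A$, $B$ and $2H-A-B$. By \cite{SD}, $H$ embeds $S$ as a smooth quartic. It contains no line, and $A$ is a smooth conic.

The class $4H-2A-B$ has degree $9$ and square $10$. It meets the four classes above in $9,0,8,1$, so it is nef. It is base-point free by \cite{SD}, since otherwise it would be the sum of six elliptic curves and a rational curve, of degree more than $18$. A general member $C$ is therefore smooth of type $(6,9)$, and $A$ is a $9$-secant conic. A $5$-secant line would lie on $S$, so there is none.
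\end{exple}

\section{Existence}\label{sec:exist}

We work over $\C$ and prove Theorem \ref{thm:types}.

Suppose $X$ is weak Fano. By Theorem \ref{thm:main}, so is the blow-up of each $C_i$, hence $(g_i,d_i)\in\A$. Curves of type $(0,2)$, $(1,3)$, $(3,4)$ are planar, and curves of type $(4,6)$, $(6,7)$, $(9,8)$ lie on a quadric. Condition $(iv)$ is the inequality $L^2\cdot(H-E_i)\ge0$ in the first three cases, and $L^2\cdot(2H-E_i)\ge0$ in the last three.

Listing the sums of weights at most $31$ that satisfy $(iv)$ gives Table \ref{tab}. A type of curve of weight $w$ allows $0\le r\le(31-w)/4$, apart from the four cases in $(iii)$. This gives $7$ types with $C$ empty, $91$ with $C$ connected and $94$ with $C$ disconnected. It remains to realise them.

\subsection{Disconnected curves}

For each component type in Table \ref{tab}, choose a curve $C_0$ whose blow-up is weak Fano and has only finitely many anticanonically trivial curves. By \cite[Propositions 3.1 and 4.2, Remark 4.3]{BL}, we can take $C_0$ to be a plane curve of degree at most $3$, a curve of bidegree at most $(3,3)$ on a smooth quadric, or a curve lying on a smooth cubic and on no quadric.

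\begin{lemm}\label{lem:excess}
Let $n\in\{1,2\}$. Consider an irreducible family, of dimension $\delta>4n-k$, of smooth curves of degree $n$ meeting $C_0$ in length $k$. Then either $C_0$ is planar, $n(\deg C_0-1)>1$, and the curves lie in its plane; or $C_0$ has type $(4,6)$, and the curves are conics on its quadric.
\end{lemm}

\begin{proof}
By the choice of $C_0$ we have $k<4n$, so $\delta\ge2$. If the family covered $\p^3$, its general member would be free on the blow-up of $C_0$ \cite[II.3]{Kol}. Its deformations there would have dimension $4n-k$. So the family sweeps out an integral surface $F$.

We claim that $\deg F\le2$. If $k>3n$, then $n=2$, and $F$ is a component of every cubic through $C_0$. The claim follows, since conics on a smooth cubic move only in pencils. If $k\le3n$, then $\delta\ge n+1$. A general member has self-intersection at least $\delta-1\ge n$ on a resolution of $F$. The Hodge index theorem gives $n^2\ge n\deg F$, as claimed.

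Thus either $F$ is a plane and $\delta\le3n-1$, or $F$ is a quadric, $n=2$ and $\delta\le3$. If $C_0\not\subset F$, each member contains one of the finitely many subschemes of length $k$ of $C_0\cap F$. Then $\delta\le\max\{0,3n-1-k\}$, a contradiction. So $C_0\subset F$. For a plane, $k=n\deg C_0$, which gives the first case. For a quadric, $k=\deg C_0\ge6$, which gives the second.
\end{proof}

Fix a type in Table \ref{tab}. Let $C$ be the union of general translates, under $\mathrm{PGL}_4$, of the chosen curves; these translates are disjoint. The group acts transitively on lines and on smooth conics. So by Kleiman's theorem \cite{Kle}, codimensions add up. A bad line or conic must therefore belong, for some component $C_i$, to one of the families in Lemma \ref{lem:excess}.

If $C_i$ has type $(1,3)$ or $(4,6)$, the rest of $C$ is one line. A curve of degree $n$ in the family then meets $C$ in length at most $3n+1$ or $8$ respectively, and is not bad.

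If $C_i$ is a conic, the rest $C'$ has degree at most $4$ and contains no plane cubic. By the same dimension count, the $3$-secant lines to $C'$ form a family of dimension at most $1$. The plane of $C_i$ is general with respect to $C'$, so it contains none of them. Lines and conics in this plane thus meet $C$ in length at most $2+2$ and $4+4$, and are not bad.

By Theorem \ref{thm:main}, the blow-up of $C$ is weak Fano.

\subsection{Adding points}

Let $Z'$ be a smooth subscheme, possibly empty, with no bad line, conic or twisted cubic. Let $X'$ be its blow-up. If $p\in X'$ is a very general point, every rational curve $\Gamma$ through $p$ is free \cite[II.3.11]{Kol}, so $-K_{X'}\cdot\Gamma\ge2$. Blowing-up $p$ lowers the anticanonical degree of a smooth curve through $p$ by exactly $2$. Hence $Z'\sqcup\{p\}$ again has no bad line, conic or twisted cubic.

Start from the empty curve, or from a curve with weak Fano blow-up, and add $r$ very general points. The result satisfies $(ii)$. By Theorem \ref{thm:main}, its blow-up is weak Fano whenever $(i)$ and $(iii)$ hold. This proves Theorem \ref{thm:types}. \hfill$\square$

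\medskip
The same construction gives subschemes of the four types in $(iii)$ that satisfy $(i)$ and $(ii)$. So condition $(iii)$ cannot be dropped.

\end{document}
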